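# Let the keys take turns: a short proof of the rate–key theorem for latent-space watermarking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon, Lee and Lim proved inner and outer bounds on the message and key rates of watermarks that pass through a fixed generator and preserve its output law exactly. Their construction approximates the required law by soft covering and then repairs it by a coupling. We replace this with one greedy rule: each of the $N$ keys in turn removes mass $1/N$ from the latent law. Exactness then holds for every codebook, and reliability follows from a first-moment count. We prove their theorem in full, and also recover their unique-preimage and Gaussian capacity theorems.

## 1. The theorem, earlier proofs, and what is new

### Setting

Logarithms are to base 2. The alphabets $\mathcal S,\mathcal U,\mathcal X$ of the context, latent and output are finite. We are given a target law $q_0(s,x)$, a channel $q_{\rm r}(x|u,s)$ called the *renderer*, and a latent law $q_{\rm lat}(u|s)$ with
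$$\sum_u q_{\rm lat}(u|s)\,q_{\rm r}(x|u,s)=q_0(x|s).$$
Contexts of probability zero are discarded.

At blocklength $n$, the message $M$ and key $K$ are uniform on $2^{nR}$ and $2^{nR_k}$ values; rounding is immaterial. The context $S^n$ is i.i.d. with law $q_0(s)$, and $M,K,S^n$ are independent. An encoder draws $U^n$ from a kernel $e(u^n|s^n,m,k)$. The renderer acts letter by letter to produce $X^n$. A detector estimates $M$ from $(X^n,K)$.

A code is *exact* if
$$\Pr(X^n=x^n\mid S^n=s^n,M=m)=\prod_{i=1}^n q_0(x_i|s_i)\qquad\text{for all }x^n,s^n,m.$$
A pair of nonnegative rates $(R,R_k)$ is *achievable* if there are exact codes, one for each $n$, whose error probability tends to zero.

Let $\mathscr P$ be the set of laws $p(s,v,u,x)=q_0(s)\,p(v,u|s)\,q_{\rm r}(x|u,s)$, with $V$ finite-valued, whose $(S,X)$-marginal is $q_0$.

**Theorem 1** ([1, Theorem 1]). *Every rate pair in the convex hull of the pairs satisfying*
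$$R<I(V;X)-I(V;S),\qquad R_k>R+I(V;S,U|X)\tag{1}$$
*for some $p\in\mathscr P$ is achievable. Conversely, every achievable pair satisfies*
$$R\le I(V;X)-I(V;S),\qquad R_k\ge R+I(V;S|X)\tag{2}$$
*for some $p\in\mathscr P$. In both bounds one may take $|\mathcal V|\le|\mathcal S||\mathcal U|+1$.*

### Earlier proofs

The only proof of Theorem 1 that I know is the one in [1]. The hard half is achievability, which uses:

1. the likelihood encoder [3];
2. two applications of Cuff's high-probability soft-covering theorem [4], each over exponentially many subcodebooks;
3. a packing argument and Fourier–Motzkin elimination;
4. a maximal coupling, as in Wagner [5], to turn the approximate code into an exact one.

Guo, Kann, Baluta and Bloch [2] had used the likelihood encoder and soft covering for an encoder that controls the output directly, with only approximate preservation.

The other methods known for neighbouring problems do not directly give Theorem 1. Wang and Moulin [6] obtain exactness in steganography by using a secret random permutation as the key, which does not meet the key budget in (1). The Poisson matching lemma gives short proofs for Gel'fand–Pinsker coding [7] and information hiding [8]. Its samples, however, have the exact law only after averaging over an infinite random codebook.

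### What is new

The new result is Lemma 1, a one-shot coding bound proved with a greedy encoder that is exact for every codebook. It needs no likelihood encoder, soft covering, total-variation estimate or coupling. It also needs no variance or tail bound for the codebook. The inner bound then follows from the weak law of large numbers, without Fourier–Motzkin elimination.

The random lists come from Gel'fand and Pinsker [9], and the threshold detector from Shannon [10]. The encoder is in the spirit of Feinstein's greedy codes [11], greedy binning for random-bit extraction [12], and the residual-mass bookkeeping of greedy rejection sampling [13]. No result of those papers is used.

Sections 2 and 3 are the complete proof of Theorem 1. The converse in Section 3 is the standard argument of [1], condensed so that one calculation serves two theorems; I claim no new idea there. Section 4 recovers Theorems 2 and 3 of [1]. I do not treat the extension in [1] to regeneration attacks.

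## 2. Achievability

### 2.1 One channel use

**Lemma 1.** *Let $p(s,v,u,x)=p(s,v,u)\,q(x|u,s)$ be a law on finite sets, let $J,N,L$ be positive integers, and let $0<\varepsilon<1$. Suppose that with $p$-probability at least $1-\varepsilon^2$, all three of the following hold:*
$$\text{(a) }\ p(v|s)\le \varepsilon^2L\,p(v),\qquad \text{(b) }\ p(v|s,u)\le\varepsilon N\,p(v|s),\qquad \text{(c) }\ p(v|x)\ge \frac{JL}{\varepsilon}\,p(v).$$
*Then there is a code for one use of $q$, with context $S\sim p(s)$, $J$ messages and $N$ keys, whose error probability is at most $6\varepsilon$ and whose encoder satisfies*
$$\frac1N\sum_{k=1}^N e(u|s,m,k)=p(u|s)\qquad\text{for all }u,s,m.\tag{3}$$

**Proof.** We ignore values $s,v,x$ and pairs $(s,u)$ of probability zero.

Say that $v$ *matches* $x$ if (c) holds. Call $(s,v,u)$ *good* if it satisfies (a) and (b), and $v$ matches $X\sim q(\cdot|u,s)$ with probability at least $1-\varepsilon$. Put
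$$G(s,v)=\{u:(s,v,u)\text{ is good}\},\qquad \eta_s=\Pr\nolimits_p\big((S,V,U)\text{ is not good}\mid S=s\big).$$
Given a triple that is not good, the conditional probability that one of (a)–(c) fails exceeds $\varepsilon$. Hence $\mathbb E\,\eta_S\le\varepsilon$.

**Codebook and detector.** For each $(m,k)$, draw a list $\mathcal L(m,k)$ of $L$ codewords from $p(v)$, with all draws independent. Given $(x,k)$, the detector outputs the first $m$ for which $\mathcal L(m,k)$ contains a match for $x$. If there is none, it outputs 1.

**Encoder.** Fix $(s,m)$ and start with the measure $d_1=p(\cdot|s)$ on $\mathcal U$. The keys $k=1,\dots,N$ take turns. Key $k$ receives a nonnegative measure $d_k\le p(\cdot|s)$ of total mass
$$\rho_k=\frac{N-k+1}{N}.$$
Call $v$ *usable* if $d_k(G(s,v))\ge 1/N$. If $\mathcal L(m,k)$ contains a usable codeword, choose the first one, $v$, and put $E=G(s,v)$. Otherwise put $E=\mathcal U$. In both cases $d_k(E)\ge1/N$. Define
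$$e(u|s,m,k)=\frac{d_k(u)\,\mathbf 1\{u\in E\}}{d_k(E)},\qquad d_{k+1}=d_k-\frac1N\,e(\cdot|s,m,k).$$
Then $0\le d_{k+1}\le d_k$, and the mass has dropped by $1/N$. After the last turn $d_{N+1}=0$. This is (3), and it holds for every codebook.

**Most keys find a usable codeword.** Condition on $(S,M,K)=(s,m,k)$ and on the earlier lists $\mathcal L(m,1),\dots,\mathcal L(m,k-1)$. These determine $d_k$ and are independent of $\mathcal L(m,k)$. Let $\pi$ be the probability that one draw from $p(v)$ is usable, and put
$$w(v)=\sum_{u\in G(s,v)}d_k(u)\,p(v|s,u).$$
Without the restriction to good triples, $\sum_v w(v)$ would equal $\rho_k$. Since $d_k\le p(\cdot|s)$, the restriction removes at most $\eta_s$. In the other direction:

- If $v$ is not usable, (b) gives $w(v)\le\varepsilon N\,p(v|s)\,d_k(G(s,v))\le\varepsilon\,p(v|s)$.
- If $v$ is usable, then $G(s,v)$ is nonempty, so (a) holds and $w(v)\le p(v|s)\le\varepsilon^2L\,p(v)$.

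Summing over $v$ gives
$$\rho_k-\eta_s\le\varepsilon+\varepsilon^2L\,\pi.$$
So if $\rho_k\ge\eta_s+2\varepsilon$, then $L\pi\ge1/\varepsilon$. In that case the list has no usable codeword with probability $(1-\pi)^L\le \exp(-1/\varepsilon)\le\varepsilon$.

The variable $\rho_K$ is uniform on $\{1/N,2/N,\dots,1\}$ and independent of $S$. Therefore
$$\Pr(\rho_K<\eta_S+2\varepsilon)\le\mathbb E\,\eta_S+2\varepsilon\le3\varepsilon.$$
In total, the probability that no codeword is chosen is at most $4\varepsilon$.

**Detection.** If a codeword $v$ is chosen, then $(S,v,U)$ is good. So $v$ fails to match $X$ with probability at most $\varepsilon$.

Given $(M,K)$, the output $X$ is independent of the lists of all other messages. Summing (c) over the matching $v$ shows that a draw from $p(v)$ matches any fixed $x$ with probability at most $\varepsilon/(JL)$. Hence some list $\mathcal L(m',K)$ with $m'\ne M$ contains a match with probability at most $\varepsilon$.

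The error probability, averaged over codebooks, is thus at most $6\varepsilon$. Fix a codebook that does at least as well as the average. ∎

### 2.2 The inner bound

Let $(R,R_k)$ be a convex combination, with weights $\lambda_j$, of pairs satisfying (1) for laws $p_j\in\mathscr P$. Let $A$ and $B$ be the corresponding weighted averages of $I(V;X)-I(V;S)$ and $I(V;S,U|X)$. The Markov chain $V-(S,U)-X$ gives $I(V;S,U)=I(V;X)+I(V;S,U|X)$. So the weighted average of $I(V;U|S)$ is $A+B$.

Since $0\le R<\min\{A,\,R_k-B\}$, there is $\theta\in(0,1)$ with $R<\theta A<R_k-B$. As $B\ge 0$,
$$R<\theta A,\qquad \theta(A+B)<R_k.\tag{4}$$
(A similar dilution is used in [1, Appendix C] to rewrite a capacity formula.)

Let $p$ be the product law on $n$ coordinates that uses $p_j$ on $\lfloor\theta\lambda_jn\rfloor$ coordinates for each $j$. On the remaining coordinates it uses $q_0(s)q_{\rm lat}(u|s)q_{\rm r}(x|u,s)$ with $V$ constant. Put $\sigma=\theta\sum_j\lambda_jI_{p_j}(V;S)$. By the weak law of large numbers, in probability,
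$$\frac1n\log\frac{p(V^n|S^n)}{p(V^n)}\to\sigma,\qquad
\frac1n\log\frac{p(V^n|S^n,U^n)}{p(V^n|S^n)}\to\theta(A+B),\qquad
\frac1n\log\frac{p(V^n|X^n)}{p(V^n)}\to\sigma+\theta A.$$

Take $J=2^{nR}$, $N=2^{nR_k}$ and $L=\lceil2^{n(\sigma+\delta)}\rceil$, where $0<\delta<\theta A-R$. By (4), for each fixed $\varepsilon$, conditions (a)–(c) hold with probability tending to 1. For all large $n$, Lemma 1 therefore gives a code with error at most $6\varepsilon$.

By (3), the law of $U^n$ given $(s^n,m)$ is the product law $p(u^n|s^n)$. Its $i$th factor renders to $q_0(\cdot|s_i)$, so the code is exact. Let $\varepsilon\to0$ slowly with $n$. For the finitely many remaining $n$, ignore the message and sample from $q_{\rm lat}$. This proves achievability. ∎

## 3. Cardinality and converse

In this section $Z$ denotes either $S$ or $(S,U)$.

**Lemma 2.** *Any $p\in\mathscr P$ can be replaced by a law in $\mathscr P$ with $|\mathcal V|\le|\mathcal S||\mathcal U|+1$, the same $I(V;Z|X)$, and no smaller $I(V;X)-I(V;S)$.*

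**Proof.** Keep $p(s,u,x|v)$ fixed, and vary the weights $t(v)\ge0$ of $V$ subject to the $|\mathcal S||\mathcal U|$ equations
$$\sum_v t(v)\,p(s,u|v)=p(s,u).$$
These force $\sum_vt(v)=1$ and fix the law of $(S,U,X)$. So the new law is in $\mathscr P$, and both information quantities are affine in $t$.

Fix $I(V;Z|X)$ by one more equation, and maximize $I(V;X)-I(V;S)$ over the resulting nonempty polytope. The maximum is attained at a vertex. A vertex has at most as many nonzero coordinates as there are equations. ∎

**Lemma 3.** *Suppose $(R,R_k)$ is achieved by exact codes under which the sequence $(Z_i,X_i)_{i\le n}$ is i.i.d. and independent of $M$. Then some $p\in\mathscr P$ satisfies*
$$R\le I(V;X)-I(V;S),\qquad R_k\ge R+I(V;Z|X).\tag{5}$$

**Proof.** Put $W=(M,K)$. Fano's inequality and the independence hypothesis give, respectively,
$$nR-o(n)\le I(M;X^n|K)\le I(W;X^n),\tag{6}$$
$$nR_k+o(n)\ge I(K;Z^n,X^n|M)=I(W;X^n)+I(W;Z^n|X^n).\tag{7}$$

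Let $V_i=(W,X^{i-1},S_{i+1}^n)$ and $h_i=H(X^i,S_{i+1}^n|W)$. Then $H(S_i|V_i)-H(X_i|V_i)=h_{i-1}-h_i$. These differences telescope, as in [14]. Since $h_0=H(S^n)$ and $h_n=H(X^n|W)$,
$$\sum_i\big[I(V_i;X_i)-I(V_i;S_i)\big]=H(X^n)-H(S^n)+h_0-h_n=I(W;X^n).\tag{8}$$
Also, $(V_i,X_i)$ is a function of $(W,X^n,Z_{i+1}^n)$, so
$$I(W;Z^n|X^n)=\sum_i\big[H(Z_i|X_i)-H(Z_i|W,X^n,Z_{i+1}^n)\big]\ge\sum_iI(V_i;Z_i|X_i).\tag{9}$$

Let $Q$ be an independent uniform index in $\{1,\dots,n\}$. Set $V=(Q,V_Q)$ and $(S,U,X)=(S_Q,U_Q,X_Q)$. This law is in $\mathscr P$ because the renderer is memoryless and the code is exact. Since $Q$ is independent of $(Z,X)$, the left side of (8) is $n[I(V;X)-I(V;S)]$ and the right side of (9) is $nI(V;Z|X)$.

Thus (6)–(9) give (5) up to $o(1)$. By Lemma 2 we may take all these laws on one finite alphabet. A convergent subsequence then gives (5). ∎

For $Z=S$, the hypothesis of Lemma 3 follows from exactness, and (5) is (2). Lemma 2, with the two choices of $Z$, gives the cardinality bound for both (1) and (2). **This completes the proof of Theorem 1.**

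## 4. The two capacity theorems

This section is not needed for Theorem 1. Its converses and its Gaussian auxiliary variable follow [1], while all codes come from Lemma 1.

### 4.1 Unique preimage

**Theorem 2** ([1, Theorem 2]). *Suppose that, for each $s$, $q_{\rm lat}(\cdot|s)$ is the only law that renders to $q_0(\cdot|s)$. Then the closure of the achievable set consists of the nonnegative pairs satisfying (5) with $Z=(S,U)$ for some $p\in\mathscr P$. That is, the inner bound is tight.*

**Proof.** The stated set is closed, by Lemma 2 and compactness. Any of its pairs with $R>0$ satisfies (1) after $R$ is lowered slightly. Pairs with $R=0$ are trivially achievable.

For the converse, let $\mathcal U_s$ be the support of $q_{\rm lat}(\cdot|s)$. The vectors $q_{\rm r}(\cdot|u,s)$, $u\in\mathcal U_s$, are linearly independent. Indeed, the coefficients of a dependence would sum to zero, and adding a small multiple of them to $q_{\rm lat}(\cdot|s)$ would give a second preimage.

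Take an exact code and condition on $(s^n,m)$. By uniqueness, each $U_i$ has law $q_{\rm lat}(\cdot|s_i)$, so $U^n$ lies in $\prod_i\mathcal U_{s_i}$. Tensor products of linearly independent families are linearly independent. Hence only one law on this set renders to $\prod_iq_0(\cdot|s_i)$, namely $\prod_iq_{\rm lat}(\cdot|s_i)$. So Lemma 3 applies with $Z=(S,U)$. ∎

### 4.2 Gaussian renderers

Now let the law $q_0(s)q_{\rm lat}(u|s)q_{\rm r}(x|u,s)$ be jointly Gaussian, with $X\in\mathbb R^d$ and $\operatorname{Cov}(X|S,U)$ nonsingular. Exactness is required for almost every $s^n$. Write
$$X=\mu(S)+T+\Xi,\qquad \mu(S)=\mathbb E[X|S],\qquad T=\mathbb E[X|S,U]-\mu(S).$$
Here $T$ is a fixed function of $(S,U)$. After an invertible linear change of $X$, the noise $\Xi\sim\mathcal N(0,I_d)$ is independent of $(S,U)$, and $T\sim\mathcal N(0,\operatorname{diag}(\gamma_1,\dots,\gamma_d))$ is independent of $S$. Put
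$$f_j(r)=\frac12\log\frac{1+\gamma_j}{1+\gamma_j2^{-2r}}.$$

**Theorem 3** ([1, Theorem 3]). *Whether or not the detector sees $S^n$, the capacity at key rate $R_k$ is*
$$F(R_k)=\max\Big\{\sum_jf_j(r_j):\ r_j\ge0,\ \sum_jr_j=R_k\Big\}.$$

**Proof.** The function $F$ is continuous and nondecreasing, and $F(0)=0$.

*Achievability.* Lemma 1 holds on Euclidean spaces when $p(v)$, $p(v|s)$, $p(v|s,u)$ and $p(v|x)$ are positive densities. Sums become integrals and each $d_k$ is a finite measure. The encoder is measurable because it is built by finitely many restrictions, integrations and comparisons.

Fix $r_j\ge0$ with $\sum_jr_j<R_k$. For each $j$ with $\gamma_jr_j>0$, take the noisy version of Costa's auxiliary variable [15]:
$$V_j=T_j+\alpha_j\mu_j(S)+\Xi_j',\qquad\alpha_j=\frac{\gamma_j}{1+\gamma_j},\qquad\Xi'_j\sim\mathcal N\Big(0,\frac{\gamma_j}{2^{2r_j}-1}\Big),$$
where the $\Xi_j'$ are fresh independent noises. Each such mode contributes $r_j$ to $I(V;U|S)$, so $I(V;U|S)<R_k$.

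Each $V_j-\alpha_jX_j=(1-\alpha_j)T_j-\alpha_j\Xi_j+\Xi_j'$ is uncorrelated with $(S,X)$, so $I(V;S|X)=0$. Given $S$, the modes are independent, and $(V_j,X_j)$ has squared correlation $\alpha_j(1-2^{-2r_j})$. Therefore
$$I(V;X)-I(V;S)=I(V;X|S)=\sum_jf_j(r_j).$$
For $R<\sum_j f_j(r_j)$, condition (4) holds for this single law with $\theta=1$. The argument following (4) shows that $R$ is achievable. By continuity, so is every $R<F(R_k)$.

*Converse.* Take an exact code. Let $W=(S^n,M,K)$ and $Y^n=X^n-\mu(S^n)=T^n+\Xi^n$. Exactness fixes the law of $Y^n$ given $(S^n,M)$. Dividing its characteristic function by that of $\Xi^n$ shows that $T^n$ is i.i.d. $\mathcal N(0,\operatorname{diag}\gamma)$ and independent of $(S^n,M)$.

Let $\mathbf T_j,\mathbf Y_j\in\mathbb R^n$ be the sequences in mode $j$. Put $C_j=(W,\mathbf T_1,\dots,\mathbf T_{j-1})$ and $r_j=\frac1nI(C_j;\mathbf T_j)$. The modes are independent, so
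$$n\sum_jr_j=I(W;T^n)=I(K;T^n|S^n,M)\le nR_k+o(n).$$

We use the conditional entropy-power inequality [16, §2.2]: if $\mathbf A,\mathbf B\in\mathbb R^n$ are conditionally independent given $C$ and have conditional densities, then
$$2^{2h(\mathbf A+\mathbf B|C)/n}\ge2^{2h(\mathbf A|C)/n}+2^{2h(\mathbf B|C)/n}.$$
For $\gamma_j>0$ we have $h(\mathbf T_j|C_j)=\frac n2\log(2\pi e\gamma_j)-nr_j$, which is finite. The inequality then gives $I(C_j;\mathbf Y_j)\le nf_j(r_j)$. For $\gamma_j=0$, both sides of this bound are zero. By Fano's inequality and data processing, even if the detector sees $S^n$,
$$nR-o(n)\le I(W;Y^n)=\sum_jI(W,\mathbf Y_1,\dots,\mathbf Y_{j-1};\mathbf Y_j)\le\sum_jI(C_j;\mathbf Y_j)\le nF(R_k+o(1)).$$
Hence $R\le F(R_k)$. ∎
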